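\documentclass[12pt,reqno,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Integrable stationary solutions to active scalar equations]{An Elementary Construction of Integrable Stationary Solutions to Active Scalar Equations with Non-Odd Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

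\begin{abstract}
We give a short, self-contained proof of Gismondi's theorem that dissipative active scalar equations with non-odd drift have nontrivial stationary weak solutions in
$$
\bigcap_{0<\epsilon<1}\dot B^{-\epsilon}_{\infty,\infty}(\T^d)\cap L^{2-\epsilon}(\T^d),\qquad d\geq 2 .
$$
The increments are trigonometric polynomials, their amplitudes are affine in the error, and their profile is fixed before their frequency is chosen. As a result, continuity of the multiplier at two points replaces all singular integral and product estimates. The same proof removes a spanning assumption in dimensions $d\geq3$ and covers the magneto-geostrophic equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}
Let $d\geq2$, $\gamma>0$, $\T^d=\R^d/\Z^d$ and $\Lambda=(-\Delta)^{1/2}$. We look for $\theta:\T^d\to\R$ of mean zero and $u:\T^d\to\R^d$ such that
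\begin{equation}\label{eq:stat}
\begin{cases}
\nabla\cdot(\theta u)+\Lambda^\gamma\theta=0,\\
u=T\theta .
\end{cases}
\end{equation}
Here $\widehat{T\theta}(\xi)=m(\xi)\hat\theta(\xi)$, where $m:\R^d\to\mathbb C^d$ satisfies $m(0)=0$ and
\begin{equation}\label{eq:m}
m(t\xi)=m(\xi)\quad(t>0),\qquad m(-\xi)=\overline{m(\xi)},\qquad \xi\cdot m(\xi)=0 .
\end{equation}
These conditions say that $T$ has order zero and produces real, divergence free fields. The even part of $m$ is $\re m$, and our only further assumption is
\begin{equation}\label{eq:H}
\text{for some $k_0\in\Z^d\setminus\{0\}$, $\ \re m(k_0)\neq0$ and $m$ is continuous near $k_0$.}
\end{equation}
Here are the main examples.
\begin{enumerate}
\item[(a)] Every multiplier as in \eqref{eq:m} that is smooth away from the origin and not odd satisfies \eqref{eq:H}, because rational directions are dense. This is the class considered in \cite{G}. It includes the incompressible porous media equation.
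\item[(b)] The magneto-geostrophic (MG) multiplier on $\R^3$ vanishes for $\xi_3=0$ and otherwise equals
$$
\frac{\big(\xi_2\xi_3|\xi|^2+\xi_1\xi_2^2\xi_3,\ -\xi_1\xi_3|\xi|^2+\xi_2^3\xi_3,\ -\xi_2^2(\xi_1^2+\xi_2^2)\big)}{\xi_3^2|\xi|^2+\xi_2^4}.
$$
It is unbounded, but it satisfies \eqref{eq:m}, and \eqref{eq:H} holds with $k_0=(0,1,1)$.
\end{enumerate}

Convex integration, brought to fluid equations by De Lellis and Sz\'ekelyhidi \cite{DLS}, was applied to general classes of time-dependent active scalars by Shvydkoy \cite{Sh} and by Isett and Vicol \cite{IV}. Dai and Wu \cite{DW} constructed stationary solutions of negative regularity. Gismondi \cite{G} then obtained solutions that also lie in $L^p$ for all $p<2$, building on \cite{ABGN,GR}. Related schemes have since been used for the stationary Navier--Stokes \cite{CH} and KdV \cite{P} equations.

Most of the work in \cite{G} goes into the term $wTw$, where $w$ is the increment. The amplitudes of $w$ come from a geometric lemma, its profiles concentrate at a rate tied to the frequency, and their product must be truncated in frequency. The term $wTw$ is then analyzed with a bilinear kernel representation, Taylor expansion, Poisson summation, a Riemann sum approximation and a fractional Leibniz rule. The other estimates use Calder\'on--Zygmund theory. Two observations make all of this unnecessary.

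First, the amplitude need not be a square root. To cancel an error $f$ we take $a=M-f/M$. Then $\frac12a^2=\frac12M^2-f+O(M^{-2})$, and the equation does not see the constant. Thus the whole iteration stays within trigonometric polynomials, and nothing has to be truncated.

Second, the profile can be fixed before the frequency. However large $M$ is, a sufficiently long Dirichlet kernel $\rho$, normalized in $L^2$, makes $a(x)\rho(\lambda x)$ small in $L^p$ for a given $p<2$, uniformly in $\lambda$. Once $a$ and $\rho$ are fixed, the limit $\lambda\to\infty$ involves a fixed finite number of Fourier modes and can be computed one mode at a time.

The remaining ingredients come from earlier work. From \cite{ABGN,G} we keep the notion of solution and the outer structure of the iteration: the error is measured in a negative Sobolev norm, each increment occupies one dyadic shell, and the diagonal of the paraproduct is controlled by the previous error. Cancelling errors by finitely many high Fourier modes, below $L^2$, goes back to Christ \cite{Ch} and, for stationary solutions, to Lemari\'e-Rieusset \cite{LR}. Dirichlet kernels were used as intermittent profiles by Buckmaster and Vicol \cite{BV}, and separate parameters for concentration and oscillation by Modena and Sz\'ekelyhidi \cite{MS}. Working only near regular points of the multiplier is an idea of \cite{Sh}.

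\subsection{Main Result}
Since $\theta u$ need not be integrable, we use the following definitions from \cite{ABGN,G}. The projectors and norms are recalled in Section~\ref{sec:back}.

\begin{definition}[\textbf{Paraproducts}]\label{def:para}
For distributions $f,g$, we say that $\PP_{\neq0}(fg)$ exists as a paraproduct in $\dot H^{-s}$ if the series
$$
\PP_{\neq0}(fg):=\sum_{j,j'\geq0}\PP_{\neq0}\big(\PP_{2^j}f\;\PP_{2^{j'}}g\big)
$$
converges absolutely in $\dot H^{-s}$.
\end{definition}

\begin{definition}[\textbf{Weak paraproduct solutions}]\label{def:sol}
Suppose that $\theta$ and $u=T\theta$ belong to a Sobolev space of negative order. They form a weak paraproduct solution of \eqref{eq:stat} if $\PP_{\neq0}(\theta u)$ exists as a paraproduct in some $\dot H^{-s}$ and
$$
\langle\theta,\Lambda^\gamma\phi\rangle-\langle\PP_{\neq0}(\theta u),\nabla\phi\rangle=0\qquad\text{for all }\phi\in C^\infty(\T^d).
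$$
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $\gamma>0$, and assume \eqref{eq:m} and \eqref{eq:H}. Then there are
$$
\theta,u\in\bigcap_{0<\epsilon<1}\Big(\dot B^{-\epsilon}_{\infty,\infty}(\T^d)\cap L^{2-\epsilon}(\T^d)\Big)\setminus\{0\},
$$
both of mean zero, such that
\begin{enumerate}
\item[(a)] $u=T\theta$;
\item[(b)] $\PP_{\neq0}(\theta u)$ exists as a paraproduct in $\dot H^{-s}$ for every $s>s_*:=\max(\gamma-1,0)$;
\item[(c)] $(\theta,u)$ is a weak paraproduct solution of \eqref{eq:stat}.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.3]{G}, where $m$ is smooth away from the origin, $\gamma\leq2$, and $s>d/2+s_*$ in (b). The MG equation was left open in \cite{G}. We do not address the existence of solutions in $L^2$.
\end{remark}

\begin{remark}
For $d\geq3$, the proof in \cite{G} also assumes that there is a basis $\Omega\subset\Z^d$ of $\R^d$, consisting of vectors of equal length, whose image under $\re m$ is again a basis; see \cite[Lemma 2.11]{G}. We avoid this assumption by keeping all frequencies in a well chosen plane, so that our solutions depend on two linear coordinates. When the assumption holds, one may instead use that $\Omega$ and $\Pi=\mathrm{Id}$ in place of Lemma~\ref{lem:dir}, with no other change.
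\end{remark}

\subsection{Outline of Paper}
Section~\ref{sec:back} contains notation and three elementary lemmas, and Section~\ref{sec:scheme} defines the error. In Section~\ref{sec:ind} we state the inductive proposition and deduce Theorem~\ref{thm:main}. The proposition is proved in Section~\ref{sec:proof}. No result from the references is used in the proofs.

\section{Background Theory and Technical Lemmas}\label{sec:back}

The \emph{frequencies} of $f$ are the $\xi\in\Z^d$ with $\hat f(\xi)\neq0$. We write $\PP_{\neq0}f=f-\hat f(0)$. The operator $\Lambda^\alpha$ multiplies $\hat f(\xi)$ by $|2\pi\xi|^\alpha$ for $\xi\neq0$ and annihilates constants.

\begin{definition}[\textbf{Projectors and norms}]
As in \cite{G}, fix a smooth radial $\varphi:\R^d\to[0,1]$, supported in $\{\frac67\leq|\xi|\leq2\}$ and equal to $1$ on $\{1\leq|\xi|\leq\frac{12}7\}$, with $\sum_{j\geq0}\varphi(2^{-j}\xi)=1$ for $|\xi|\geq1$. Let $\PP_{2^j}$ have multiplier $\varphi(2^{-j}\xi)$, and put
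$$
\|f\|_{\dot H^{-s}}^2=\sum_{\xi\neq0}|\xi|^{-2s}|\hat f(\xi)|^2,\qquad
\|f\|_{\dot B^{-\epsilon}_{\infty,\infty}}=\sup_{j\geq0}2^{-j\epsilon}\|\PP_{2^j}f\|_{L^\infty}.
$$
For $0<\epsilon<1$, let $X_\epsilon$ be the Banach space $\dot B^{-\epsilon}_{\infty,\infty}\cap L^{2-\epsilon}$, with the sum of the two norms.
\end{definition}

The $\dot H^{-s}$ and $X_\epsilon$ norms are nonincreasing in $s$ and $\epsilon$ respectively. The $\dot H^{-s}$ norm ignores constants, and for $s\geq0$ it is at most the $L^\infty$ norm. If all frequencies of $f$ lie in the shell
$$
S_j=\big\{\xi:\ 2^j\leq|\xi|\leq\tfrac{12}7\,2^j\big\},
$$
then $\PP_{2^j}f=f$ and $\PP_{2^{j'}}f=0$ for $j'\neq j$.

We first choose the directions of oscillation. Write $v_k=\re m(k)$, so that $k\cdot v_k=0$.

\begin{lemma}[\textbf{Two directions}]\label{lem:dir}
There are a linearly independent pair $\Omega=\{k_1,k_2\}\subset\Z^d$, a number $\kappa>0$, and a linear projection $\Pi$ of $\R^d$ onto $\operatorname{span}\{v_k:k\in\Omega\}$, such that for each $k\in\Omega$ the multiplier $m$ is continuous at $k$,
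$$
\kappa\leq|k|<\tfrac87\kappa,\qquad\text{and}\qquad k\cdot\Pi z=k\cdot z\quad\text{for all }z\in\R^d .
$$
\end{lemma}

\begin{proof}
Choose a coordinate vector $e$ with $e\cdot v_{k_0}\neq0$, and put $k_1=Lk_0$ and $k_2=Lk_0+e$ for a large integer $L$. By \eqref{eq:m} and \eqref{eq:H}, $m$ is continuous at both points, and
$$
k_2\cdot v_{k_1}=e\cdot v_{k_0}\neq0,\qquad k_1\cdot v_{k_2}=-e\cdot\re m(k_0+e/L)\neq0 .
$$
Since $k_1\cdot v_{k_1}=0$, the vectors $k_1,k_2$ are independent. Since $|k_2|/|k_1|\to1$ as $L\to\infty$, we may take $\kappa=\min(|k_1|,|k_2|)$. Finally, the map
$$
\Pi z=\frac{k_2\cdot z}{k_2\cdot v_{k_1}}\,v_{k_1}+\frac{k_1\cdot z}{k_1\cdot v_{k_2}}\,v_{k_2}
$$
satisfies $\Pi v_k=v_k$ and $k\cdot\Pi z=k\cdot z$ for $k\in\Omega$.
\end{proof}

\begin{lemma}[\textbf{Dirichlet profiles}]\label{lem:rho}
For $k\in\Omega$ and an integer $N\geq1$, let
$$
\rho_k(x)=N^{-1/2}\sum_{n=2N+1}^{3N}\cos(2\pi n\,k\cdot x).
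$$
\begin{enumerate}
\item[(i)] For $k,l\in\Omega$, the integral $\int_{\T^d}\rho_k\,T\rho_l$ equals $\frac12v_k$ if $k=l$, and $0$ otherwise.
\item[(ii)] If $1\leq p<2$, then $\|\rho_k\|_{L^p}+\|T\rho_k\|_{L^p}\to0$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:m}, $T$ maps $\cos(2\pi nk\cdot x)$ to
$$
\re\big(m(k)e^{2\pi ink\cdot x}\big)=v_k\cos(2\pi nk\cdot x)-\im m(k)\,\sin(2\pi nk\cdot x).
$$
Since $\Omega$ is linearly independent, orthogonality gives (i).

For (ii), let $D_N(t)=N^{-1/2}\sum_{n=2N+1}^{3N}e^{2\pi int}$. Then $\rho_k=\re D_N(k\cdot x)$ and $T\rho_k=\re\big(m(k)D_N(k\cdot x)\big)$. Summing the geometric series, we find
$$
|D_N(t)|\leq\min\big(N^{1/2},\,N^{-1/2}|t|^{-1}\big)\leq|t|^{-1/2}\qquad\text{for }0<|t|\leq\tfrac12 .
$$
So $D_N\to0$ in $L^p(\T)$ by dominated convergence. As $x\mapsto k\cdot x$ is a measure preserving map from $\T^d$ to $\T$, (ii) follows.
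\end{proof}

The last lemma consists of the Riemann--Lebesgue lemma and a qualitative form of the microlocal lemma of \cite{IV}. For trigonometric polynomials both are immediate.

\begin{lemma}[\textbf{Fast oscillations}]\label{lem:osc}
Fix trigonometric polynomials $a,b$, and let $\lambda\to\infty$ through the integers.
\begin{enumerate}
\item[(i)] For every $s>0$, we have $a\,b(\lambda\,\cdot)\to a\int_{\T^d}b$ in $\dot H^{-s}$.
\item[(ii)] If $b$ has mean zero and $m$ is continuous at each frequency of $b$, then
$$
\big\|T\big(a\,b(\lambda\,\cdot)\big)-a\,(Tb)(\lambda\,\cdot)\big\|_{L^\infty}\to0 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By bilinearity we may take $a=e^{2\pi i\xi\cdot x}$ and $b=e^{2\pi i\eta\cdot x}$. The case $\eta=0$ of (i) is trivial, so let $\eta\neq0$. For large $\lambda$, the difference in (i) has norm $|\xi+\lambda\eta|^{-s}$, and the norm in (ii) is $|m(\eta+\xi/\lambda)-m(\eta)|$. Both tend to zero.
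\end{proof}

\section{Convex Integration Scheme}\label{sec:scheme}

Let $\cP$ be the algebra of real trigonometric polynomials whose frequencies are integer combinations of the vectors in $\Omega$. The operators $T$ and $\nabla\Lambda^{\gamma-2}$ map $\cP$ into $\cP^d$. For $\theta\in\cP$ we define the \emph{stress field}
$$
R(\theta)=\Pi\big(\theta\,T\theta-\nabla\Lambda^{\gamma-2}\theta\big)\in\cP^d .
$$
By Lemma~\ref{lem:dir}, $\xi\cdot\Pi z=\xi\cdot z$ for all $\xi$ in the span of $\Omega$. Hence $\Pi$ does not change the divergence of a field in $\cP^d$, and
\begin{equation}\label{eq:relaxed}
\nabla\cdot(\theta\,T\theta)+\Lambda^\gamma\theta=\nabla\cdot R(\theta).
\end{equation}
Since $\Pi^2=\Pi$, adding an increment $w\in\cP$ gives
\begin{equation}\label{eq:split}
R(\theta+w)=\Pi\Big[\big(R(\theta)+w\,Tw\big)+\big(w\,T\theta+\theta\,Tw\big)-\nabla\Lambda^{\gamma-2}w\Big].
\end{equation}
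The three terms in the bracket are the \emph{oscillation}, \emph{Nash} and \emph{dissipation} errors. At each step we choose a small $w$ for which all three are small.

\section{Inductive Proposition and Proof of Theorem \ref{thm:main}}\label{sec:ind}

Put $\epsilon_q=2^{-q}$ and $s_q=s_*+\epsilon_q$. Given increments $w_0,\dots,w_q$, write $\theta_q=w_0+\dots+w_q$ and $R_q=R(\theta_q)$.

\begin{proposition}\label{prop:ind}
There are $w_0,w_1,\ldots\in\cP$ with $Tw_0\neq0$, and integers $0\leq j_0<j_1<\cdots$, such that:
\begin{enumerate}
\item\label{i:1} for $q\geq0$, the frequencies of $w_q$ lie in $S_{j_q}$;
\item\label{i:2} for $q\geq1$, we have $\|w_q\|_{X_{\epsilon_q}}+\|Tw_q\|_{X_{\epsilon_q}}<\epsilon_q$;
\item\label{i:3} for $q\geq1$, with all norms taken in $\dot H^{-s_q}$,
$$
\|R_{q-1}+w_qTw_q\|+\sum_{n<q}\big(\|w_qTw_n\|+\|w_nTw_q\|\big)+\|\nabla\Lambda^{\gamma-2}w_q\|<\epsilon_q .
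$$
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Proposition~\ref{prop:ind}]
Fix any $0<\epsilon<1$ and $s>s_*$. By monotonicity of the norms, items \ref{i:2} and \ref{i:3} hold with the fixed norms of $X_\epsilon$ and $\dot H^{-s}$ for all large $q$.

By item \ref{i:2}, the series
$$
\theta=\sum_{q\geq0}w_q,\qquad u=\sum_{q\geq0}Tw_q
$$
converge in $X_\epsilon$, and hence in $L^1\subset\dot H^{-d}$. Comparing Fourier coefficients shows that $\theta$ and $u$ have mean zero and that $u=T\theta$, which is (a). By item \ref{i:1},
$$
\PP_{2^{j_q}}\theta=w_q,\qquad \PP_{2^{j_q}}u=Tw_q,
$$
and all other dyadic pieces vanish. Taking $q=0$ shows that $\theta\neq0$ and $u\neq0$.

By \eqref{eq:split} and item \ref{i:3}, $\|R_q\|_{\dot H^{-s}}\leq\|\Pi\|\epsilon_q$ for large $q$. Using item \ref{i:3} again, for large $q$ we get
$$
\sum_{\max(n,n')=q}\|w_nTw_{n'}\|_{\dot H^{-s}}\leq\epsilon_q+\|R_{q-1}\|_{\dot H^{-s}}\leq\epsilon_q+\|\Pi\|\epsilon_{q-1}.
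$$
This is summable in $q$, and the finitely many omitted products are smooth. This proves (b), and it shows that $\PP_{\neq0}(\theta_qT\theta_q)\to\PP_{\neq0}(\theta u)$ in $\dot H^{-s}$.

Finally, testing \eqref{eq:relaxed} against $\phi\in C^\infty(\T^d)$ gives
$$
\langle\theta_q,\Lambda^\gamma\phi\rangle-\langle\PP_{\neq0}(\theta_qT\theta_q),\nabla\phi\rangle=-\langle\PP_{\neq0}R_q,\nabla\phi\rangle ,
$$
because $\nabla\phi$ has mean zero. Letting $q\to\infty$ proves (c).
\end{proof}

\section{Proof of Proposition \ref{prop:ind}}\label{sec:proof}

Start with $w_0=\cos(2\pi n_0k_1\cdot x)$, where $n_0=\lceil2^{j_0}/|k_1|\rceil$ and $j_0$ is so large that $n_0k_1\in S_{j_0}$. Since $v_{k_1}\neq0$, we have $Tw_0\neq0$. Now let $q\geq1$, suppose that $w_0,\dots,w_{q-1}$ have been chosen, and abbreviate $\epsilon=\epsilon_q$, $s=s_q$ and $p=2-\epsilon$.

\subsection{Parameters}
By the definition of the stress field, $R_{q-1}=\sum_{k\in\Omega}f_kv_k$ with $f_k\in\cP$. For $M>0$ put
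$$
a_k=M-\frac{f_k}{M}\in\cP .
$$
Then
$$
R_{q-1}+\frac12\sum_{k\in\Omega}a_k^2v_k=\frac{M^2}2\sum_{k\in\Omega}v_k+\frac1{2M^2}\sum_{k\in\Omega}f_k^2v_k .
$$
The first term on the right is constant, so we can fix $M$ so large that
\begin{equation}\label{eq:M}
\Big\|R_{q-1}+\frac12\sum_{k\in\Omega}a_k^2v_k\Big\|_{\dot H^{-s}}<\epsilon .
\end{equation}
Next, by Lemma~\ref{lem:rho}(ii), we fix $N$ so large that
\begin{equation}\label{eq:N}
\sum_{k\in\Omega}\|a_k\|_{L^\infty}\big(\|\rho_k\|_{L^p}+\|T\rho_k\|_{L^p}\big)<\epsilon .
\end{equation}
The polynomials $a_k$ and $\rho_k$ do not change from now on.

\subsection{Construction of the Increment}
For an integer $j>j_{q-1}$, let $\lambda=\lceil2^j/(2N\kappa)\rceil$ and define $w\in\cP$ by
\begin{equation}\label{eq:w}
w(x)=\sum_{k\in\Omega}a_k(x)\,\rho_k(\lambda x).
\end{equation}
We will show that $w_q=w$ and $j_q=j$ satisfy all three items once $j$ is large enough. All limits below are taken as $j\to\infty$.

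By \eqref{eq:m} and Lemma~\ref{lem:dir}, $m$ is continuous at the frequencies $\pm nk$ of $\rho_k$. So Lemma~\ref{lem:osc}(ii) gives
\begin{equation}\label{eq:Tw}
Tw(x)=\sum_{k\in\Omega}a_k(x)\,(T\rho_k)(\lambda x)+o(1),
\end{equation}
where $o(1)$ denotes a term tending to zero in $L^\infty$, and hence in $L^p$ and $\dot H^{-s}$. In particular, $w$ and $Tw$ are bounded in $L^\infty$ uniformly in $j$.

\subsection{Proof of Item \ref{i:1}}
Each frequency of $w$ has the form $\pm\lambda nk+\xi$, where $k\in\Omega$, $2N<n\leq3N$, and $\xi$ is a frequency of $a_k$. There are finitely many such triples $(k,n,\xi)$, and for each of them
$$
2^{-j}\,|{\pm\lambda nk}+\xi|\longrightarrow\frac{n}{2N}\cdot\frac{|k|}{\kappa}.
$$
The limit lies strictly between $1$ and $\frac32\cdot\frac87=\frac{12}7$. So for large $j$ all frequencies of $w$ lie in $S_j$.

\subsection{Proof of Item \ref{i:2}}
The map $x\mapsto\lambda x$ preserves the measure of $\T^d$. Hence \eqref{eq:N}, \eqref{eq:w} and \eqref{eq:Tw} give
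$$
\limsup_{j\to\infty}\big(\|w\|_{L^p}+\|Tw\|_{L^p}\big)<\epsilon .
$$
By item \ref{i:1} and the uniform $L^\infty$ bound, for large $j$ we also have
$$
\|w\|_{\dot B^{-\epsilon}_{\infty,\infty}}+\|Tw\|_{\dot B^{-\epsilon}_{\infty,\infty}}=2^{-j\epsilon}\big(\|w\|_{L^\infty}+\|Tw\|_{L^\infty}\big)\longrightarrow0 .
$$
So item \ref{i:2} holds for large $j$.

\subsection{Proof of Item \ref{i:3}}
We treat the three errors in turn.

\smallskip
\noindent\texttt{Dissipation error:} By item \ref{i:1} and the inequality $s-(\gamma-1)\geq\epsilon$,
$$
\|\nabla\Lambda^{\gamma-2}w\|_{\dot H^{-s}}\leq(2\pi)^{\gamma-1}\,2^{-j\epsilon}\,\|w\|_{L^2}\longrightarrow0 .
$$

\noindent\texttt{Nash error:} For each of the finitely many $n<q$, \eqref{eq:w} and \eqref{eq:Tw} give
$$
w\,Tw_n=\sum_{k\in\Omega}(a_kTw_n)\,\rho_k(\lambda\,\cdot),\qquad
w_n\,Tw=\sum_{k\in\Omega}(a_kw_n)\,(T\rho_k)(\lambda\,\cdot)+o(1).
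$$
Since $\rho_k$ and $T\rho_k$ have mean zero and $s>0$, both products tend to zero in $\dot H^{-s}$ by Lemma~\ref{lem:osc}(i).

\smallskip
\noindent\texttt{Oscillation error:} Multiply \eqref{eq:w} by \eqref{eq:Tw}. By Lemmas~\ref{lem:osc}(i) and \ref{lem:rho}(i),
$$
w\,Tw=\sum_{k,l\in\Omega}a_ka_l\,(\rho_kT\rho_l)(\lambda\,\cdot)+o(1)\longrightarrow\frac12\sum_{k\in\Omega}a_k^2v_k\qquad\text{in }\dot H^{-s}.
$$

Thus the left side of the inequality in item \ref{i:3} converges to the left side of \eqref{eq:M}, which is less than $\epsilon$. So item \ref{i:3} also holds for large $j$. This completes the induction, and with it the proof of Theorem~\ref{thm:main}. \qed

\end{document}
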